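\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicities of nonlinear character degrees]{Groups with at most $m$ nonlinear characters of each degree have boundedly many nonlinear characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brauer's Problem 1, Character degrees, Suzuki groups}
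\subjclass[2020]{Primary 20C15; Secondary 20D15}

\begin{abstract}
We bound the number of nonlinear irreducible characters of a finite group by an explicit function of the largest multiplicity of their degrees. The same holds for the characters of degree larger than any fixed integer. The main step is a structure theorem for the groups with many linear characters, in which skew polynomial rings appear.
\end{abstract}

\maketitle

\section{Introduction}

The first problem in Brauer's list \cite{Brauer} is to decide which complex algebras are group algebras of finite groups. This amounts to deciding which multisets occur as the \emph{degree pattern} $\{\chi(1)\mid\chi\in\Irr(G)\}$ of a finite group $G$.

One of the few general restrictions known concerns repetitions. Let $m(G)$ be the largest number of irreducible characters of $G$ that share a degree. Moret\'o \cite{Moreto} and Craven \cite{Craven} proved that $|G|$ is bounded in terms of $m(G)$. In view of Landau's theorem, this says that the length $k(G)$ of the pattern is bounded in terms of $m(G)$. Mart\'inez Madrid \cite{MM} determined the groups with $m(G)=2$, the largest being the Baby Monster, and pointed out that the general theorem comes with no explicit bound. Explicit bounds are known for $p$-groups and for simple groups \cite{Jaikin,Craven2}.

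In an older line of work the linear characters are not counted. The order is then unbounded: extraspecial $2$-groups and the groups $\mathrm{AGL}_1(q)$ with $q>2$ have a single nonlinear irreducible character \cite{Seitz}. Berkovich, Chillag and Herzog \cite{BCH} classified the groups whose nonlinear irreducible characters have distinct degrees, and these turn out to have at most two such characters. The case of one repetition was treated in \cite{Berkovich,BK}. Isaacs and Passman \cite{IP} studied groups that are assumed to have few nonlinear characters compared with their order. The theorem of Moret\'o and Craven does not apply in this setting, because $m(G)\geq|G:G'|$.

Our main result shows that the linear characters, and in fact all characters of bounded degree, may be disregarded. For an integer $d\geq 0$, let $k_d(G)$ be the number of irreducible characters of $G$ of degree larger than $d$, and let
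$$m_d(G)=\max_{e>d}|\{\chi\in\Irr(G)\mid\chi(1)=e\}|.$$
In the next three statements $C$ is a suitable absolute constant and $m\geq2$ is an integer.

\begin{thmA}
Let $G$ be a finite group with $m_d(G)\leq m$, and put $M=m\cdot(d^2)!$. Then $k_d(G)\leq\exp\exp(M^C)$. If $G$ is solvable, then $k_d(G)\leq\exp(M^C)$.
\end{thmA}

The case $d=0$ is the Moret\'o--Craven theorem with an explicit bound. The case $d=1$ extends the bound that follows from \cite{BCH} to arbitrary multiplicities. A related qualitative statement for infinite finitely generated groups is Corollary C of \cite{Craven2}.

The heart of Theorem A is the following description of the groups with many linear characters. If $\sigma$ is an automorphism of $\F_q$, then $\F_q[\pi;\sigma]$ denotes the skew polynomial ring in which $\pi u=u^\sigma\pi$ for $u\in\F_q$.

\begin{thmB}
Let $G$ be a nonabelian finite group with $m_1(G)\leq m$ and $|G:G'|\geq m^C$. Then $k_1(G)\leq m^C$ and one of the following holds.
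\begin{itemize}
\item[(i)] $G$ is nilpotent of class $2$, $|G'|\leq m^2+1$ and $|Z(G):G'|\leq m$.
\item[(ii)] $G=P\rtimes D$, where $P=G'$ is a $p$-group of class $c\leq C\log m$. The lower central factors of $P$ are chief factors of $G$, all of the same order $q$. The group $D$ is abelian, $(q-1)/m\leq|D|\leq m(q-1)$, and its elements of order larger than $m$ act fixed-point-freely on $P$. If $c\geq6$, then the graded Lie ring of $P$ is isomorphic to the Lie ring $\pi R/\pi^{c+1}R$, where $R=\F_q[\pi;\sigma]$ for some $\sigma$.
\end{itemize}
\end{thmB}

The logarithmic bound for $c$ is best possible, by Example \ref{example}. For the remaining groups we bound the order.

\begin{thmC}
Let $G$ be a finite group with $m(G)\leq m$. Then both $k(G)$ and $\log|G|$ are at most $\exp\exp(m^C)$. If $G$ is solvable, they are at most $\exp(m^C)$.
\end{thmC}

The proof of Theorem A has four steps.
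\begin{itemize}
\item \underline{First step:} Show that a group with many linear characters is solvable, and that it has class $2$ or a Frobenius quotient.
\item \underline{Second step:} Prove Theorem C.
\item \underline{Third step:} Determine the structure of $G'$ when there is a Frobenius quotient, and deduce Theorem B.
\item \underline{Fourth step:} Reduce arbitrary $d$ to $d\leq1$.
\end{itemize}

The second step follows the plan of \cite{Moreto}, using later estimates. The third is the main one. Counting conjugacy classes does not suffice there, because the number of available degrees grows with $q$. We use the eigenvalue method that Higman introduced for Suzuki $2$-groups \cite{Higman}, together with a bound for the spread of the degrees over a central character.

We do not expect the bounds in Theorems A and C to be optimal. They are far too weak to settle Moret\'o's conjecture that the Monster is the largest group with $m(G)=3$ \cite[Conjecture B]{MM}.

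\section{Structure of groups with $m_1(G)\leq m$}

All groups are finite and all constants implied by $O(\cdot)$ are absolute. We use without comment that $m_d(G/N)\leq m_d(G)$, and that $G$ has exactly $k(G)|G|$ commuting pairs of elements.

\begin{lem}\label{normal}
Let $N\trianglelefteq G$ have index $t$ and let $Y\subseteq\Irr(N)$. Suppose that each degree occurs at most $m$ times among the irreducible characters of $G$ lying over members of $Y$. Then each degree occurs at most $t^2m$ times in $Y$.
\end{lem}
\begin{proof}
A member of $Y$ of degree $e$ lies under a character of degree $je$ with $1\leq j\leq t$. There are at most $tm$ of these, and each lies over at most $t$ characters of $N$.
\end{proof}

\begin{lem}\label{vanish}
Suppose that $m_1(G)\leq m$ and put $a=|G:G'|$.
\begin{itemize}
\item[(i)] Every nonlinear $\chi\in\Irr(G)$ vanishes outside a subgroup $V_\chi\geq G'$ with $|V_\chi:G'|\leq m$.
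\item[(ii)] For such $\chi$, the character $\chi\bar\chi$ has at least $a/m$ distinct linear constituents. In particular $\chi(1)^2\geq a/m$.
\item[(iii)] If $x\in G$ has order larger than $m$ modulo $G'$, then $|C_G(x)|=a$.
\end{itemize}
\end{lem}
\begin{proof}
The linear characters $\lambda$ with $\lambda\chi=\chi$ form a subgroup of index at most $m$ in $\Irr(G/G')$. They are constituents of $\chi\bar\chi$, and $\chi$ vanishes outside the intersection of their kernels. This proves (i) and (ii). Part (iii) follows from (i) and the second orthogonality relation.
\end{proof}

Elements with $|C_G(x)|=|G:G'|$ are the anticentral elements studied by Ladisch \cite{Ladisch}. The next result depends on the classification of finite simple groups.

\begin{thm}[Lemma 4.2 of \cite{Moreto} and Lemma 1.3 of \cite{Mattarei}]\label{extend}
Every nonabelian simple group $S$ has a nonprincipal irreducible character $\varphi_S$ such that $\varphi_S\times\dots\times\varphi_S$ extends to $\Aut(S^n)$ for every $n$.
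\end{thm}

\begin{lem}\label{nonsolvable}
If $G$ is not solvable, then $|G:G'|\leq m_1(G)$.
\end{lem}
\begin{proof}
Let $N/K$ be a nonabelian chief factor. By Theorem \ref{extend}, some nonlinear $\chi\in\Irr(G/K)$ restricts irreducibly to $N$. Since $N\leq G'K$, it restricts irreducibly to $G'$. By Gallagher's theorem, the characters $\lambda\chi$ with $\lambda\in\Irr(G/G')$ are distinct.
\end{proof}

In particular, by \cite{MM}, the Baby Monster is the largest nonsolvable group with $m_1(G)\leq2$.

\begin{lem}\label{class2}
If $m_1(G)\leq m$ and $G$ is nilpotent of class $2$, then $k_1(G)\leq m^2$, $|G'|\leq m^2+1$ and $|Z(G):G'|\leq m$.
\end{lem}
\begin{proof}
Let $a=|G:G'|$ and let $\chi\in\Irr(G)$ be nonlinear. Then $G'\leq Z(G)\leq Z(\chi)\leq V_\chi$, and $\chi(1)^2=|G:Z(\chi)|$ by \cite[Theorem 2.31]{Isaacs}. Thus $|Z(G):G'|\leq m$ and $\chi(1)^2=a/j$ for an integer $j\leq m$. Hence $k_1(G)\leq m^2$. Summing the squares of the nonlinear degrees gives $a(|G'|-1)\leq m^2a$.
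\end{proof}

Call a group \emph{affine} if it is $V\rtimes H$, where $V$ is elementary abelian and $H\neq1$ is cyclic and acts faithfully and irreducibly. It is a Frobenius group with $|H|$ linear characters and $(|V|-1)/|H|$ irreducible characters of degree $|H|$.

\begin{thm}\label{dichotomy}
Let $G$ be a solvable group with $m_1(G)\leq m$ and no affine quotient. If $[G',G]\neq1$, then $|G:G'|\leq m^{O(1)}$.
\end{thm}
\begin{proof}
Put $a=|G:G'|$. Passing to a quotient, we may assume that $U=[G',G]$ is a minimal normal subgroup. Lemma \ref{class2} gives $|G':U|\leq m^2+1$.

Suppose first that $U$ is central, and so of prime order. Let $B=C_G(G')$. Commutation embeds $G/B$ in $\Hom(G'/U,U)$, so $|G:B|\leq m^2+1$. By the three subgroups lemma $B'\leq Z(G)$, and hence $B'<G'$. Thus $G/B'$ is nonabelian and has the abelian subgroup $B/B'$. It therefore has a nonlinear irreducible character of degree at most $m^2+1$. By Lemma \ref{vanish}, $a\leq m(m^2+1)^2$.

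Suppose now that $U$ is not central. Then $G/U$ is nilpotent and $G$ is not, so $U\not\leq\Phi(G)$ and $U$ is complemented. Hence $U\rtimes H$ is a quotient of $G$, where $H=G/C_G(U)$. This quotient is not affine, so $H$ is nonabelian. As $H$ is nilpotent and acts faithfully and irreducibly, its order is prime to $|U|$. So the dimension of $U$ is at least some nonlinear character degree of $H$, and $|U|\geq2^{\sqrt{a/m}}$.

On the other hand, the degrees of $U\rtimes H$ divide $|H|$. Each $H$-orbit on $\Irr(U)\setminus\{1_U\}$ lies under its own nonlinear character, so there are at most $m|H|$ such orbits. Therefore
$$2^{\sqrt{a/m}}\leq|U|\leq1+m|H|^2\leq1+ma^2(m^2+1)^2,$$
and $a\leq m^{O(1)}$.
\end{proof}

\section{Groups with few linear characters}

In this section we prove Theorem C. We write $\tau(x)$ for the number of divisors of $x$, so that $k(G)\leq m(G)\tau(|G|)$. We need the following known results.

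\begin{thm}\label{known}
There is an absolute constant $\beta>0$ such that the following hold.
\begin{itemize}
\item[(i)] With finitely many exceptions, $m(A_n)\geq n^\beta$, and $m(S)\geq q^{\beta r}$ for $S$ simple of Lie type of rank $r$ over $\F_q$.
\item[(ii)] If $t\geq4$, a permutation group of degree $n$ with no composition factor $A_j$ for $j>t$ has at least $2^{\beta n/t}$ orbits on the power set.
\item[(iii)] A primitive group of degree $j$ that does not contain $A_j$ has order less than $50j^{\sqrt j}$.
\item[(iv)] If $G$ is solvable and $\Phi(G)=1$, then $k(G)\geq|G|^\beta$.
\item[(v)] If $P$ is a $p$-group of order $x\geq8$, then
$$k(P)\geq\beta\,\frac{\log_2x\cdot\log_2\log_2x}{\log_2\log_2\log_2x}.$$
\end{itemize}
\end{thm}

Part (i) is read off from Theorem D and Section 5 of \cite{Craven2}, where the bounds for classical groups come from \cite{Moreto}. The other parts are due to Babai and Pyber \cite[Theorem 1]{BP}, Mar\'oti \cite{Maroti}, Keller \cite[Theorem B]{Keller} and Jaikin-Zapirain \cite{Jaikin}, respectively.

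\begin{lem}\label{factors}
There is a set $\mathcal S$ of at most $m^{O(1)}$ simple groups, each of order at most $\exp(m^{O(1)})$, which contains the nonabelian composition factors of all groups $G$ with $m(G)\leq m$.
\end{lem}
\begin{proof}
We may assume that the composition factor $S$ is a direct factor of a minimal normal subgroup $S^n$ of $G$. Put $H=N_G(S)$. Let $\psi\in\Irr(H/C_G(S))$ lie over a nonprincipal $\theta\in\Irr(S)$. The inertia group of $\theta\times1\times\dots\times1$ is contained in $H$, so $\psi^G$ is irreducible, of degree $n\psi(1)$. Moreover, $\psi$ is the only constituent of $(\psi^G)_H$ that is nontrivial on $S$. So each degree occurs at most $m$ times among these $\psi$, and Lemma \ref{normal} gives $m(S)\leq m|\Out(S)|^2$.

We have $|\Out(A_j)|\leq4$, and $|\Out(S)|=O(r\log q)$ in Lie type. Theorem \ref{known}(i) now gives $j\leq m^{O(1)}$ and $q^r\leq m^{O(1)}$, respectively.
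\end{proof}

\begin{lem}\label{top}
If $m(G)\leq m$ and the solvable radical of $G$ is trivial, then $\log|G|\leq m^{O(1)}$.
\end{lem}
\begin{proof}
Let $N\cong S^n$ be a minimal normal subgroup. We claim that $n\leq m^{O(1)}$. Put $X=G/C_G(N)$, and let $H$ be the transitive group induced on the $n$ factors. By Lemma \ref{factors}, every alternating section of $H$ has degree at most $m^{O(1)}$. Conjugate elements of $N$ have supports in the same $H$-orbit, so Theorem \ref{known}(ii) gives $n\leq m^{O(1)}\log k(X)$.

The group $H$ embeds in an iterated wreath product of at most $\log_2n$ primitive groups of degree at most $n$, each a section of $H$. By Theorem \ref{known}(iii), at most $m^{O(1)}+O(\sqrt n\log^2n)$ primes divide $|X|$. Each has exponent at most $\log_2|X|\leq(mn)^{O(1)}$. Since $k(X)\leq m\tau(|X|)$, we get $n\leq m^{O(1)}\sqrt n\log^3(2n)$, which proves the claim.

By Theorem \ref{extend}, each minimal normal subgroup isomorphic to $S^n$ yields an irreducible character of $G$ of degree $\varphi_S(1)^n$ that is trivial on all the others. So there are at most $m$ of them for each pair $(S,n)$. As $G$ embeds in the product of the groups $\Aut(N)$, the result follows.
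\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $G$ is solvable, and put $x=|G:\Phi(G)|$. By Theorem \ref{known}(iv), $x^\beta\leq m\tau(x)$. Since $\tau(x)=O(x^{\beta/2})$, we have $x\leq m^{O(1)}$. Lemma \ref{normal} gives $m(\Phi(G))\leq m^{O(1)}$.

A Sylow subgroup $P\neq1$ of $\Phi(G)$ is also a quotient of $\Phi(G)$, so $k(P)\leq m^{O(1)}\log_2|P|$. By Theorem \ref{known}(v), $\log|P|\leq\exp(m^{O(1)})$. Every prime divisor of $|G|$ divides $x$, so there are $O(\log m)$ of them. Hence $\log|G|$, $\tau(|G|)$ and $k(G)$ are all at most $\exp(m^{O(1)})$.

In general, let $N$ be the solvable radical of $G$. By Lemmas \ref{top} and \ref{normal}, both $|G:N|$ and $m(N)$ are at most $\exp(m^{O(1)})$. Apply the solvable case to $N$ and use $k(G)\leq|G:N|k(N)$.
\end{proof}

\section{Solvable groups with a large cyclic group of automorphisms}

In the proof of Theorem B, the derived subgroup will satisfy the following conditions.

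\begin{hyp}\label{hyp}
Let $\mu\geq2$ and let $q=p^w$ with $p$ prime. The solvable group $N$ has an automorphism $g$ such that:
\begin{itemize}
\item[(i)] the order of $g$ is prime to $p$ and at most $\mu q$;
\item[(ii)] $g^j$ is fixed-point-free for $0<j<q/\mu$;
\item[(iii)] some $g$-invariant quotient of $N$ is an irreducible $\F_p\langle g\rangle$-module of order $q$;
\item[(iv)] $m(N)\leq\mu q$.
\end{itemize}
\end{hyp}

\begin{thm}\label{torus}
There is an absolute constant $C_0$ with the following property. If Hypothesis \ref{hyp} holds and $q\geq\mu^{C_0}$, then $N$ is a $p$-group of class $c=O(\log\mu)$. Its lower central factors are irreducible $\langle g\rangle$-modules of order $q$, and $k(N)\leq\mu^4c^3q$. If $c\geq6$, then its graded Lie ring is $\pi R/\pi^{c+1}R$ with $R=\F_q[\pi;\sigma]$ for some $\sigma$.
\end{thm}

Throughout this section we assume Hypothesis \ref{hyp} and $q\geq\mu^{C_0}$, with $C_0$ large. No implied constant depends on $C_0$.

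A fixed-point-free automorphism is fixed-point-free on every invariant section. It fixes no nontrivial conjugacy class, and so no nonprincipal irreducible character. Consequently, in any $g$-invariant section of $N$, all $\langle g\rangle$-orbits of nontrivial elements and of nonprincipal irreducible characters have length at least $q/\mu$. Also, the hypothesis passes to $N/K$ whenever $K\leq N'$ is normal and $g$-invariant.

Until the end of Subsection \ref{subclass} we assume that $N=P$ is a $p$-group of class $c$. We write $\gamma_i=\gamma_i(P)$ and $L_i=\gamma_i/\gamma_{i+1}$, and we let $L=\bigoplus L_i$ be the graded Lie ring.

\subsection{Lower central factors and the class number}

\begin{lem}\label{layers}
For $1\leq i\leq c$, the module $L_i$ is irreducible of order $q$. Moreover, $[L_i,L_j]\neq0$ whenever $i+j\leq c$.
\end{lem}
\begin{proof}
Let $U$ be a $\langle g\rangle$-composition factor of $L_i$, of order $p^{w'}$. Consider the orders of $g$ on $U$ and on the module in Hypothesis \ref{hyp}(iii). Both are at least $q/\mu$ and divide the order of $g$, so their greatest common divisor is at least $q/\mu^3\geq\sqrt q$. It divides $p^{\gcd(w,w')}-1$, and so $w$ divides $w'$. Thus $|U|$ is a power of $q$.

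Let $b$ be the largest character degree of $P$. Then
$$|P|\leq\mu q\,b^2(1+p^{-2}+p^{-4}+\cdots)\leq2\mu q\,b^2.$$
Suppose that $A$ and $B$ are normal subgroups with $[A,B]=1$. An irreducible character of $AB$ comes from a character $\alpha\times\beta$ of $A\times B$. As $A\cap B$ is central in $AB$, we have $\alpha(1)^2\leq|AB:B|$ and $\beta(1)^2\leq|AB:A|$. It follows that $b^2\leq|P:A||P:B|$, and so
\begin{equation}\label{commute}
|A||B|\leq2\mu q|P|<q^2|P|.
\end{equation}

Apply \eqref{commute} in $P/\gamma_{i+1}$, to the whole group and $L_i$. This gives $|L_i|<q^2$, which proves the first assertion. In $P/\gamma_{i+j+1}$, which has order $q^{i+j}$, the images of $\gamma_i$ and $\gamma_j$ have orders $q^{j+1}$ and $q^{i+1}$. By \eqref{commute} they do not commute.
\end{proof}

A group of order $q^c$ has room for about $cw/2$ character degrees. The next lemma removes the dependence on $w$.

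\begin{lem}\label{classnumber}
We have $k(P)\leq\mu^4c^3q$.
\end{lem}
\begin{proof}
Let $\lambda\in\Irr(\gamma_c)$ be nonprincipal, let $t=|\Irr(P|\lambda)|$ and let $\theta\in\Irr(P|\lambda)$. Define the \emph{mass} of a set $\Omega\subseteq\Irr(\gamma_i)$ to be $\sum_{\psi\in\Omega}\psi(1)^2/|\gamma_i|$. Let $\Omega_i$ be the $P$-orbit of constituents of $\theta_{\gamma_i}$, and let $s_i$ be its mass.

Fix $i<c$, and let $\Lambda$ be the set of irreducible characters of $\gamma_i$ lying over members of $\Omega_{i+1}$. By Frobenius reciprocity, $\Lambda$ has mass $s_{i+1}$. Two irreducible characters of $\gamma_i$ over the same character of $\gamma_{i+1}$ differ by a linear character $\nu$ of $L_i$, and $\nu$ is $P$-invariant. So each $P$-orbit in $\Lambda$ has the form $\nu\Omega_i$ and has mass $s_i$. Different orbits lie under different members of $\Irr(P|\lambda)$, and hence $s_{i+1}\leq ts_i$.

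Since $s_1=\theta(1)^2/|P|$ and $s_c=1/|\gamma_c|$, we obtain
$$t^{1-c}|P:\gamma_c|\leq\theta(1)^2\leq|P:\gamma_c|.$$
Thus at most $1+\frac{c-1}{2}\log_2t\leq c\sqrt t$ degrees occur in $\Irr(P|\lambda)$. Each occurs at most $\mu^2$ times, because $\lambda$ has at least $q/\mu$ conjugates under $\langle g\rangle$ and $m(P)\leq\mu q$. Hence $t\leq\mu^4c^2$. Applying this to every $P/\gamma_{i+1}$ gives $k(P)\leq1+c(q-1)\mu^4c^2$.
\end{proof}

\subsection{Weights}

The residue modulo $q-1$ of an integer $X$, taken in $[0,q-2]$, has $w$ digits in base $p$. We index them by $\Z/w\Z$, and call the set of positions of nonzero digits the \emph{support} of $X$. Multiplication by $p$ shifts the digits cyclically. Suppose that $X$ is a sum of $s<w$ powers of $p$. As each carry lowers the number of summands, the support has at most $s$ elements, with equality exactly when the exponents are distinct modulo $w$.

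\begin{lem}\label{digits}
Let each of $X$ and $Y$ be a sum of at most $s$ powers of $p$, in which no exponent occurs more than three times modulo $w$. Let $M$ be a positive integer with $q\geq(12M)^{2s}$. If $MX\equiv MY\pmod{q-1}$, then $X\equiv Y\pmod{q-1}$.
\end{lem}
\begin{proof}
At most $2s$ elements of $\Z/w\Z$ occur as exponents, so two cyclically consecutive ones are at least $w/(2s)$ apart. Multiply $X$ and $Y$ by a suitable common power of $p$ and reduce the exponents modulo $w$. We may then assume that all exponents lie in $[0,w-w/(2s)]$. Now $M|X-Y|<6Mq^{1-1/(2s)}\leq q/2$, and so $X=Y$.
\end{proof}

The remaining assertions about $P$ are empty if $c\leq5$, so we assume that $c\geq6$.

Identify $L_1$ with $\F_q$ so that $g$ acts as multiplication by some $\zeta$. The order of $\zeta$ is $(q-1)/M$ with $M\leq\mu$. Put $\hat L=L\otimes_{\F_p}\F_q$. By Lemma \ref{layers}, $g$ has $w$ distinct eigenvalues on each $\hat L_i$ with $i\leq c$, and they form one orbit under $\xi\mapsto\xi^p$. There is a basis $\eps_a$ ($a\in\Z/w\Z$) of $\hat L_1$ such that $\eps_a$ has eigenvalue $\zeta^{p^a}$ and
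$$u=\sum_au^{p^a}\eps_a\qquad\text{for all }u\in L_1.$$
The Frobenius map of the scalars induces a semilinear automorphism $\phi$ of $\hat L$, with fixed points $L$, that sends $\eps_a$ to $\eps_{a+1}$. So whether a Lie monomial in the $\eps_a$ vanishes is unaffected by a shift of all indices.

The \emph{weight} of a monomial in $\eps_{a_1},\dots,\eps_{a_i}$ is $X=p^{a_1}+\dots+p^{a_i}$, and $g$ multiplies this monomial by $\zeta^X$. Lemma \ref{digits} gives the following.

\begin{itemize}
\item[(W)] If two nonzero monomials have the same length $i\leq5$, and each involves every generator at most twice, then their weights have the same digits up to a cyclic shift.
\end{itemize}

Choose $f$ with $[\eps_0,\eps_f]\neq0$. By (W),
\begin{equation}\label{adjacent}
[\eps_a,\eps_b]=0\quad\text{unless } b-a=\pm f.
\end{equation}
Put $\delta=p^f$, and let $\sigma$ be the automorphism $u\mapsto u^\delta$ of $\F_q$. Let $\F_r$ be its fixed field and $\ell$ its order. Thus $q=r^\ell$, and $\ell$ is the order of $f$ in $\Z/w\Z$.

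By \eqref{adjacent}, $u,v\in L_1$ commute whenever $uv^\sigma=u^\sigma v$, and in particular whenever $v\in\F_ru$. Counting commuting pairs gives $k(P/\gamma_3)\geq(q-1)r$. So $r\leq16\mu^4$ by Lemma \ref{classnumber}.

Let $n$ be the least positive integer such that
\begin{equation}\label{choice}
r^{n-1}>54\mu^4n^3,
\end{equation}
and put $s=3n$. Then $n\geq2$. Minimality and $2\leq r\leq16\mu^4$ give $n=O(\log\mu)$ and $r^n\leq\mu^{O(1)}$. As $C_0$ is large, we have
\begin{equation}\label{room}
q\geq r^{30n}\geq(12r)^{2s},\qquad\text{and hence}\qquad w\geq\ell>2s\geq12.
\end{equation}

Write $\Delta_i=1+\delta+\dots+\delta^{i-1}$ and $I(a,i)=\{a,a+f,\dots,a+(i-1)f\}$, with $\Delta_0=0$ and $I(a,0)=\emptyset$.

\begin{lem}\label{progressions}
Let $i\geq1$, $j\geq0$ and $i+j\leq k\leq s$. Put $X=p^a\Delta_i+p^b\Delta_j$ and $Y=p^e\Delta_k$. If $\zeta^X=\zeta^Y$, then $i+j=k$ and $I(a,i)\cap I(b,j)=\emptyset$.
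\end{lem}
\begin{proof}
All congruences are modulo $q-1$. We have $M(X-Y)\equiv0$ and
$$(\delta-1)(X-Y)=(p^{a+if}+p^{b+jf}+p^e)-(p^a+p^b+p^{e+kf}).$$
Lemma \ref{digits}, applied to these two sums of three powers, gives $(\delta-1)(X-Y)\equiv0$. As $\gcd(\delta-1,q-1)=r-1$, we get $(r-1)(X-Y)\equiv0$. By \eqref{room}, Lemma \ref{digits} applies again and gives $X\equiv Y$. The support of $Y$ has $k$ elements, while $X$ is a sum of $i+j$ powers of $p$. The result follows.
\end{proof}

\subsection{The Lie ring}

Let $E(a,i)=[\eps_a,\eps_{a+f},\dots,\eps_{a+(i-1)f}]$ be the left-normed monomial, which has weight $p^a\Delta_i$. If it is nonzero for one $a$, then the $E(a,i)$ form a basis of $\hat L_i$, since they are nonzero and afford all the eigenvalues. By \eqref{adjacent}, the Jacobi identity and induction on $j$,
\begin{equation}\label{concat}
[E(a,i),E(a+if,j)]=E(a,i+j)\qquad\text{if }i+j<\ell.
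\end{equation}

\begin{lem}\label{four}
We have $E(0,4)\neq0$.
\end{lem}
\begin{proof}
Suppose that $E(a,4)=0$ for all $a$. Write $x_k=\eps_{kf}$, $y_k=[x_k,x_{k+1}]$ and $t_k=[y_k,x_{k+2}]=[x_k,y_{k+1}]$. We know that $[\hat L_2,\hat L_2]\neq0$ and $[y_0,y_2]=E(0,4)=0$. By \eqref{adjacent}, it follows that $v=[y_0,y_1]\neq0$. The Jacobi identity gives
\begin{equation}\label{jacobi}
v=[[y_0,x_1],x_2]-[t_0,x_1]=[x_0,[x_1,y_1]]+[t_0,x_1].
\end{equation}
Equations involving $f$ below hold in $\Z/w\Z$. By \eqref{room}, none of $2$, $3$, $4$, $2f$, $3f$ is zero there.

\smallskip
\underline{Case $t_0=0$.} By \eqref{jacobi}, both $[y_0,x_1]$ and $[x_1,y_1]$ are nonzero. By (W), the digits of $1+2\delta$ and $2+\delta$ agree up to a shift. If $p$ is odd, comparing the positions of the digits $1$ and $2$ gives $f=-f$, which is impossible. If $p=2$, the two numbers are $2^0+2^{f+1}$ and $2^1+2^f$. As $f+1$ and $f-1$ are not both zero, one support has two elements, and hence both do. Then $f+1=\pm(f-1)$, which is again impossible.

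\smallskip
\underline{Case $t_0\neq0$.} The support of the weight of $t_0$ has three elements, so (W) gives $[y_k,x_k]=[y_k,x_{k+1}]=0$. Now \eqref{jacobi} shows that $v=-v$, and so $p=2$.

The element $t_0=[x_0,y_1]$ commutes with $x_2$, since $x_0$ and $y_1$ do. It commutes with $x_3$ by assumption, and with $x_4$ and $x_5$ by \eqref{adjacent}. So it commutes with $t_2$ and $t_3$. As $[\hat L_3,\hat L_3]\neq0$, we must have $[t_0,t_1]\neq0$. Using $[t_0,x_3]=[x_0,t_1]=0$, we find that
$$[t_0,t_1]=[[t_0,y_1],x_3]=[x_0,[y_1,t_1]].$$
Thus $[t_0,y_1]$ and $[y_1,t_1]$ are nonzero. By (W), the digits of
$$2^0+2^{f+1}+2^{2f+1}\qquad\text{and}\qquad2^1+2^{f+1}+2^{2f}$$
agree up to a shift.

A repeated exponent forces $2f\in\{-1,-2\}$ in the first sum and $2f\in\{1,2\}$ in the second. These cannot both happen, so both supports have three elements. Their multisets of differences up to sign are $\{f,f+1,2f+1\}$ and $\{f,f-1,2f-1\}$. Since $f+1\neq\pm(f-1)$, we have $f+1=\pm(2f-1)$ and $2f+1=\pm(f-1)$. As $3f\neq0$, this gives $f=2$ and $f=-2$, a contradiction.
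\end{proof}

\begin{lem}\label{liering}
Let $c'=\min(c,s)$. For $k\leq c'$ the $E(a,k)$ form a basis of $\hat L_k$. The graded Lie ring of $P/\gamma_{c'+1}$ is $\pi R/\pi^{c'+1}R$, where $R=\F_q[\pi;\sigma]$.
\end{lem}
\begin{proof}
If $k\leq c'$ and $E(0,k)\neq0$, then Lemma \ref{progressions} shows that
\begin{equation}\label{overlap}
[E(a,i),E(b,j)]=0\quad\text{if }i+j=k\text{ and }I(a,i)\cap I(b,j)\neq\emptyset.
\end{equation}

We prove by induction that $E(0,k)\neq0$ for $k\leq c'$. Lemma \ref{four} covers $k\leq4$. Suppose that it holds for some $k$ with $4\leq k<c'$, and write $x_l=\eps_{lf}$. We have
$$E(0,k)=[E(0,k-1),x_{k-1}]=[x_0,E(f,k-1)].$$
By \eqref{adjacent} and \eqref{overlap}, the first expression commutes with $x_l$ for $0\leq l\leq k-3$, and the second for $2\leq l\leq k-1$. Hence $E(0,k)$ commutes with all generators except possibly $x_{-1}$ and $x_k$. As $[\hat L_k,\hat L_1]\neq0$, one of $E(-f,k+1)$ and $E(0,k+1)$ is nonzero, and then both are.

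Let $i+j\leq c'$. By \eqref{adjacent}, \eqref{concat} and \eqref{overlap}, the product $[E(a,i),E(b,j)]$ is $E(a,i+j)$ if $b=a+if$, is $-E(b,i+j)$ if $a=b+jf$, and is zero otherwise. For $u\in\F_q$ put $u_i=\sum_au^{p^a}E(a,i)$. This element is fixed by $\phi$, so $u\mapsto u_i$ is an additive bijection from $\F_q$ to $L_i$. The products above give
$$[u_i,v_j]=\bigl(uv^{\sigma^i}-vu^{\sigma^j}\bigr)_{i+j},$$
which is the rule for the commutator of $u\pi^i$ and $v\pi^j$ in $R$.
\end{proof}

\subsection{The nilpotency class}\label{subclass}

\begin{lem}\label{class}
We have $c<s$.
\end{lem}
\begin{proof}
Suppose that $c\geq s=3n$, and put $Q=P/\gamma_{3n+1}$. The groups
$$A=\gamma_n/\gamma_{2n},\qquad B=\gamma_{n+1}/\gamma_{2n+1},\qquad W=\gamma_{2n+1}/\gamma_{3n+1}$$
are abelian, and group commutation induces a biadditive $g$-equivariant map $A\times B\to W$. We first identify this map.

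By Lemma \ref{progressions} with $j=0$, the modules $L_1,\dots,L_s$ are pairwise nonisomorphic. As $g$ has order prime to $p$, the ring $\Z_p\langle g\rangle$ is a product of local rings, one for each irreducible $\F_p\langle g\rangle$-module. So each of $A$, $B$ and $W$ is the direct sum of its composition factors, and the summand $L_i$ lies in the image of $\gamma_i$.

The component $L_i\times L_j\to L_k$ of our map is zero for $k<i+j$ and is the Lie product for $k=i+j$. For $k>i+j$ it is zero by Lemma \ref{progressions}, since no eigenvalue on $\hat L_k$ is a product of eigenvalues on $\hat L_i$ and $\hat L_j$. By Lemma \ref{liering}, the map is therefore
$$\pi^nR/\pi^{2n}R\times\pi^{n+1}R/\pi^{2n+1}R\longrightarrow\pi^{2n+1}R/\pi^{3n+1}R,\qquad(u,v)\mapsto uv-vu.$$

Take $z=z_1\pi+\dots+z_n\pi^n\in R$ with $z_1\neq0$, and a polynomial $F$ over $\F_r$ of degree less than $n$ with $F(0)=1$. As $\F_r$ is central in $R$, the elements $u=z^nF(z)$ and $v=zu$ commute. Suppose that $(z',F')$ gives the same element of $A\times B$. Then $(z-z')u\in\pi^{2n+1}R$, so $z=z'$. Next $F(z)-F'(z)\in\pi^nR$, so $F=F'$.

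We have found $(q-1)q^{n-1}r^{n-1}$ elements of $A\times B$ that map to zero. Each lifts to $q^{2n+1}$ commuting pairs in $Q$. Since $|Q|=q^{3n}$, inequality \eqref{choice} gives
$$k(Q)\geq(q-1)r^{n-1}>\mu^4(3n)^3q.$$
This contradicts Lemma \ref{classnumber}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{torus}]
Lemmas \ref{layers}, \ref{classnumber}, \ref{liering} and \ref{class} prove the theorem for $p$-groups. Suppose that $N$ is not a $p$-group, and take $|N|$ minimal. We have $|N:N'|\leq\mu q$, and every nontrivial $g$-invariant section has order larger than $q/\mu>\mu$. So $|N:N'|=q$ by Hypothesis \ref{hyp}(iii), and $N'\neq1$.

Let $U\leq N'$ be a minimal $g$-invariant normal subgroup of $N$. Then $P=N/U$ is a $p$-group, of order $q^c$ with $c=O(\log\mu)$, and $U$ is an elementary abelian $p'$-group. The action of $P$ on $U$ is nontrivial, as otherwise $U$ would be an abelian direct factor of $N$ inside $N'$. So the Brauer character of $U$ is a $g$-invariant ordinary character of $P$ with a nonprincipal constituent. This constituent has at least $q/\mu$ conjugates under $\langle g\rangle$, and hence $|U|\geq2^{q/\mu}$.

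By It\^o's theorem, the degrees of $N$ divide $|P|$. Thus $|U||P|\leq2\mu q|P|^2$, and $2^{q/\mu}\leq2\mu q^{c+1}$. This is false when $C_0$ is large.
\end{proof}

\section{Proof of Theorem B}

Let $m_1(G)\leq m$ and $a=|G:G'|\geq m^C$, with $C$ large. By Lemma \ref{nonsolvable}, $G$ is solvable. If $G$ has no affine quotient, then Theorem \ref{dichotomy} and Lemma \ref{class2} give (i) and $k_1(G)\leq m^2$.

So let $V\rtimes H$ be an affine quotient, with $|V|=q=p^w$ and $|H|=h$. Counting its nonlinear characters gives $q-1\leq mh$. If $\chi$ is one of them, then $\chi\bar\chi$ has at most $h$ distinct linear constituents, so $a\leq mh$ by Lemma \ref{vanish}(ii). Thus
\begin{equation}\label{sizes}
(q-1)/m\leq h\leq a\leq mh\leq m(q-1).
\end{equation}
In particular $q>h\geq m^{C-1}$. Choose a $p'$-element $g\in G$ whose image generates $H$. Then $|G:\langle g\rangle G'|\leq m$. For $0<j<h/m$, the element $g^j$ has order larger than $m$ modulo $G'$.

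\begin{lem}
We have $C_{G'}(g)=1$.
\end{lem}
\begin{proof}
Otherwise $g$ fixes a nontrivial element of some chief factor $U$ below $G'$. Factoring out a normal subgroup contained in $G'$, we may assume that $U$ is a minimal normal subgroup, say an $r$-group. This does not change $G/G'$ or the image of $g$ in it. By Lemma \ref{vanish}(iii), $|C_G(g)|=a$, and so
$$r\leq|C_{G'}(g)|=|G:C_G(g)G'|\leq m<h/m.$$

Let $X/U=C_{G/U}(gU)$. Lemma \ref{vanish}(iii) gives $|X|=a|U|$ and $|C_G(g^r)|=a$. Hence the commutators $[g^r,x]$ with $x\in X$ take at least $|U|$ values, and so they fill $U$. But $[g^r,x]\equiv[g,x]^r=1$ modulo $[U,g]$, and $[U,g]<U$ because $C_U(g)\neq1$. This is a contradiction.
\end{proof}

Thus $D=C_G(g)$, which has order $a$, is an abelian complement to $G'$. If $x\in D$ has order larger than $m$, then $C_G(x)=D$ by Lemma \ref{vanish}(iii), so $x$ is fixed-point-free on $G'$.

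Let $\theta\in\Irr(G')$ be nonprincipal. Its stabilizer $D_\theta$ contains no element of order larger than $m$, so $|D_\theta\cap\langle g\rangle|\leq m$ and $|D_\theta|\leq m^2$. If $\chi\in\Irr(G|\theta)$, then $\chi(1)/\theta(1)$ divides $a$ and is a multiple of $|D:D_\theta|$. Hence $\chi(1)=\theta(1)a/j$ with $j\leq m^2$. Such a $\chi$ is nonlinear and lies over at most $a$ characters of $G'$. By \eqref{sizes},
$$m(G')\leq1+m^3a\leq m^4q.$$

Therefore $G'$, with conjugation by $g$, satisfies Hypothesis \ref{hyp} for $\mu=m^4$. Theorem \ref{torus} and \eqref{sizes} give (ii). Finally, each $D$-orbit of nonprincipal irreducible characters of $G'$ has length at least $a/m^2$ and lies under at most $m^2$ characters of $G$. Hence
$$k_1(G)\leq\frac{m^4k(G')}{a}\leq\frac{m^{20}c^3q}{a}\leq2m^{21}c^3.$$
As $c=O(\log m)$, Theorem B is proved. \qed

\medskip
The $2$-groups in the next example are known; see \cite{HO,Riedl}. For $c=2$ they are Suzuki $2$-groups.

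\begin{exmp}\label{example}
Let $c\geq1$, let $w>c$ be an odd prime, let $q=2^w$ and let $\sigma$ be squaring. Let $G$ be the unit group of $R/\pi^{c+1}R$, where $R=\F_q[\pi;\sigma]$. Let $P_i$ be the image of $1+\pi^iR$, and put $P=P_1$. Since $\gcd(2^i-1,q-1)=1$ for $1\leq i\leq c$, the group $\F_q^\times$ permutes the nontrivial elements of each $P_i/P_{i+1}$ regularly. So $G=P\rtimes\F_q^\times$ is a Frobenius group.

For $u\neq0$ and $1\leq i,j\leq c$, the additive map $v\mapsto uv^{2^i}-vu^{2^j}$ has a kernel of order $2$. In particular it is nonzero, so $P$ has class $c$. It also follows that $|C_P(x)|\leq2^{c-i}q^i$ for $x\in P_i\setminus P_{i+1}$, so this set contains at most $(q-1)2^{c-i}$ classes of $P$. Therefore
$$m_1(G)\leq k_1(G)=\frac{k(P)-1}{q-1}\leq2^c-1.$$
Since $|G:G'|=q-1$ can be arbitrarily large, the bound for $c$ in Theorem B has the right order of magnitude.
\end{exmp}

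\section{Proof of Theorem A}

The case $d=0$ is Theorem C. Let $d=1$ and let $G$ be nonabelian. Either $|G:G'|$ is large enough for Theorem B to apply, or $m(G)\leq m^{O(1)}$ and Theorem C applies.

Now let $d\geq2$. Let $X$ be the set of irreducible characters of $G$ of degree at most $d$, and let $K$ be the intersection of their kernels. If $\psi\in\Irr(G)$, $\chi\in X$ and $\varphi$ is an irreducible constituent of $\psi\chi$, then $\psi$ is a constituent of $\varphi\bar\chi$. Hence
\begin{equation}\label{tensor}
\psi(1)/d\leq\varphi(1)\leq d\psi(1).
\end{equation}

Suppose first that $G/K$ has an irreducible character of degree larger than $d^2$. By the Burnside--Brauer theorem, it is a constituent of a product of members of $X$. Multiplying by one factor at a time and using \eqref{tensor}, we find $\psi\in\Irr(G)$ with $d^2<\psi(1)\leq d^3$.

Given $\chi\in X$, let $\varphi$ be an irreducible constituent of $\psi\chi$. Then $d<\varphi(1)\leq d^4$, so there are at most $md^4$ possibilities for $\varphi$. Also $\chi$ is a constituent of $\bar\psi\varphi$, which has degree at most $d^7$. Thus $|X|\leq md^{11}$. So $m(G)\leq md^{11}$, and Theorem C applies.

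Suppose now that all degrees of $G/K$ are at most $d^2$. By a theorem of Isaacs and Passman \cite[Theorem 12.23]{Isaacs}, $G/K$ has an abelian subgroup of index at most $((d^2)!)^2$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{IsaacsG}, it has a normal abelian subgroup $A/K$ of index $t\leq((d^2)!)^4$.

A nonlinear irreducible character of $A$ is nontrivial on $K$, so the irreducible characters of $G$ over it have degree larger than $d$. Lemma \ref{normal} gives $m_1(A)\leq t^2m$. Each irreducible character of $A$ lies under at most $t$ irreducible characters of $G$, and those over linear characters have degree at most $t$. Therefore
$$k_d(G)\leq tm+t\,k_1(A).$$
The case $d=1$, applied to $A$, completes the proof. \qed

\end{document}
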